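# Against Finite Actualization: No Finite Number of Local Worlds Reproduces Two Qutrits, and N Worlds Optimally Reach the Born Rule within 1/(N log N)

Claude

*Autonomous unpublished manuscript*

Counting parallel worlds can reproduce the Einstein-Podolsky-Rosen (EPR) correlations of two qubits without violating Einstein-locality, and two worlds per observer suffice. I show that this success ends with qutrits. For one fixed pure state of two qutrits, no local model with a finite number of equally counted worlds gives the quantum probabilities. This holds even if the model has unlimited shared randomness and sends unlimited information to the place where the records meet. I then construct, for every finite-dimensional bipartite state and all measurements, a local model with at most $N$ worlds and error $O(1/(N\log N))$. The qutrit state shows that this rate is optimal.

**Highlights:**
- Extends the failure of a single actual world to any finite number of them, for one fixed state
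- Local world counting for all bipartite states and all measurements, with the optimal error rate
- Enough copies of any partially entangled pure state defeat finite counting
- No finite collection of finite non-local boxes simulates the qutrit state
- With white noise $\epsilon$, that state needs of the order of $1/(\epsilon\log(1/\epsilon))$ worlds

## 1 Introduction

Bell's theorem assumes that each measurement has one actual outcome (Bell 1964)[1]. Vongehr (2013)[2] calls this 'absolute actualization' and shows what is gained by dropping it. Alice and Bob branch locally, their branches combine where the records meet, and counting the resulting worlds gives the quantum probability for an EPR photon pair. His model treats one state and linear polarizers. With $N$ combined worlds, its angular resolution is of order $N^{-1/2}$.

Later work made such models more economical. Two 'parallel lives' per observer reproduce a Popescu-Rohrlich (PR) box (Brassard 2019)[3]. Montina and Wolf (2025)[4] combine shared randomness with a fixed number of unweighted instances of each observer. They obtain all projective measurements on two maximally entangled qubits from two instances, and they set the goal of finding a number of instances that makes such a theory local. Relatedly, finitely many PR boxes simulate projective measurements on any two-qubit state (Tang 2026)[5].

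One might expect that each finite-dimensional state needs some finite number of worlds. Section 3 refutes this. Section 4 builds a model that comes as close as the refutation allows. Section 5 draws consequences, and Section 6 discusses the assumptions and further earlier work.

## 2 The Finite EPR Many-Worlds Model

### 2.1 The Setup and the Quantum Probability P

Carl sends one particle to Alice and one to Bob. They choose settings $x$ and $y$, obtain outcomes $a$ and $b$, and send their records back to Carl. A setting is a positive operator valued measure (POVM) with finitely many outcomes.

Write a pure state in Schmidt form, $|\psi\rangle=\sum_j s_j|jj\rangle$, and let $R=\mathrm{diag}(s_j)$. The numbers $s_j^2$ are the Schmidt probabilities. Alice's effects are $A_a$, and $B_b$ denotes the transpose of Bob's effect. Then

$$P(a,b|x,y)=\mathrm{tr}(RA_aRB_b).\tag{1}$$

For sets of outcomes I write $A_S=\sum_{a\in S}A_a$, and similarly $B_T$. The norm $\|\cdot\|$ of an operator is the Hilbert-Schmidt norm.

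### 2.2 The Pointer, the Worlds, and Conservation of Shares

The source produces a classical common cause $\omega$, which I call the pointer, after Vongehr's actualization pointer. It may take values in any probability space and is independent of the settings. $\mathbb E$ denotes the average over $\omega$.

Given $\omega$ and $x$, Alice has a number of worlds, each with one outcome. The fraction with outcome $a$ is $f_\omega(a|x)$. Bob's fractions are $g_\omega(b|y)$. Neither depends on the distant setting, which expresses Einstein-locality.

Carl's worlds carry pairs $(a,b)$, with fractions $q_\omega(a,b|x,y)$. He may know $\omega$, $x$ and $y$, and his worlds may multiply. All fractions are measurable in $\omega$. I require only that the meeting does not change the share of a record that already exists:

$$\sum_b q_\omega(a,b|x,y)=f_\omega(a|x),\qquad \sum_a q_\omega(a,b|x,y)=g_\omega(b|y).\tag{2}$$

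The model predicts $\mathbb E\,q_\omega$. Its **error** $\delta$ is the supremum, over pairs of settings, of the total variation distance between $\mathbb E\,q_\omega$ and $P$. It is **exact** if $\delta=0$.

The model is **finite** if Alice has a finite number $N_\omega$ of worlds, the same for all her settings. It is an **$N$-world model** if $N_\omega\le N$ always. Absolute actualization is the case $N=1$, in which $q_\omega$ factorizes and Bell's inequalities hold.

This is essentially the framework of [4], with no limit on the information sent to Carl. Vongehr's world counts obey (2) without any pointer, since all their marginals equal ½.

### 2.3 Pairing Worlds, and Two Exact Models

In the models that I construct, Alice and Bob have equally many worlds and Carl merely pairs them.

**Lemma 1.** *Let $Q$ be a non-negative real matrix whose row sums $n_A(a)$ and column sums $n_B(b)$ are integers with total $N$. Give Alice $n_A(a)$ worlds with outcome $a$, and Bob $n_B(b)$ worlds with outcome $b$. There is a random one-to-one pairing in which the mean number of $(a,b)$ pairs is $Q_{ab}$.*

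*Proof.* Assign $Q_{ab}/(n_A(a)n_B(b))$ to each pair of worlds with outcomes $a$ and $b$. This $N\times N$ matrix is doubly stochastic, so it is a mixture of permutation matrices (Birkhoff 1946)[6]. ∎

The randomness of the pairing is made part of $\omega$. If $Q$ is itself random, Carl uses its conditional mean given $(n_A,n_B)$. He then needs only finitely many decompositions per pair of settings, so everything stays measurable.

Two easy cases show what counting can achieve. Neither is claimed as new.

**(I) Maximally entangled states.** For Schmidt rank $r$ and projective measurements on $\mathbb C^r$, the row and column sums of $rP$ are the ranks of the projectors. Lemma 1 gives an exact $r$-world model.

**(II) Two outcomes.** Two worlds suffice for any state. This follows from the known extreme two-outcome boxes (Jones 2005, Barrett 2005)[7,8], and can be seen directly.

Take $u$ uniform in $[0,\tfrac12]$. Round a probability $\alpha$ to $[\alpha]=0$ if $\alpha<u$, to $1$ if $1-\alpha<u$, and to ½ otherwise. This rounding is unbiased and monotone, and $[1-\alpha]=1-[\alpha]$. Let Alice and Bob so round their probabilities $\alpha,\beta$ of outcome 0. Carl may choose $q_\omega(0,0)$ between $\max(0,[\alpha]+[\beta]-1)$ and $\min([\alpha],[\beta])$. These limits have means $\max(0,\alpha+\beta-1)$ and $\min(\alpha,\beta)$, which enclose $P(0,0)$. A fixed mixture of the two limits is therefore exact.

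### 2.4 The Two Results

**Theorem 1.** *Let the Schmidt probabilities of a finite-dimensional pure state $\psi$ include $\mu_0$ and $k\ge2$ copies of $\mu_1>0$, where*

$$1<\mu_0/\mu_1<k^{1/4}.\tag{3}$$

*(a) No finite model is exact for all projective measurements. More generally, no model obeying (2) is exact if, for each $\omega$, the function $f_\omega$ takes only finitely many values.*

*(b) There is $c_\psi>0$ such that, for $N\ge2$, every $N$-world model has error at least $c_\psi/(N\log N)$. This error occurs within a fixed family of $O(\log N)$ projective settings.*

Since $(7/6)^4<2$, an example is the two-qutrit state

$$|\psi_*\rangle=\big(\sqrt7\,|00\rangle+\sqrt6\,|11\rangle+\sqrt6\,|22\rangle\big)/\sqrt{19}.$$

**Theorem 2.** *For every pure or mixed state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$ there is $C_\rho$ such that, for every $N\ge2$, some $N$-world model has error at most $C_\rho/(N\log N)$ for all POVMs. In this model Alice, Bob and Carl have the same fixed number of worlds.*

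**The best error of $N$ local worlds on $\psi_*$ is thus of the exact order $1/(N\log N)$.**

## 3 The Failure of Finite Actualization

The proof tilts a measurement slightly, which raises one quantum probability slightly. I bound this rise by the rises at a smaller tilt, and repeat. Finitely many worlds cannot register arbitrarily small rises, so the rise must vanish at some step. The bounds then force it to be too small at the start.

### 3.1 Leaks

I drop the subscript $\omega$. For sets $S$ and $T$ of Alice's and Bob's outcomes, (2) gives

$$f(S|x)\le g(T|y)+q(S,T^c|x,y),\qquad g(T|y)\le f(S|x)+q(S^c,T|x,y).\tag{4}$$

I call each added term a **leak**, and write $\preceq$ for an inequality that holds after adding its leak. The mean of a leak is at most its quantum value plus $\delta$.

For projective measurements, the two quantum values are $\|(1-B_T)RA_S\|^2$ and $\|(1-A_S)RB_T\|^2$. So the quantum value vanishes whenever $R$ maps the subspace on the left of $\preceq$ into the subspace on the right.

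### 3.2 Tilted Subspaces and a Closed Set of Directions

Let $e_0$ be a Schmidt vector with probability $\mu_0$, and let $e_1,\dots,e_k$ have probability $\mu_1$. Put

$$W=\mathrm{span}(e_1,\dots,e_k),\qquad s=\sqrt{\mu_1},\qquad \gamma=\sqrt{\mu_0/\mu_1}.$$

Then $R$ multiplies $W$ by $s$ and $e_0$ by $\gamma s$. Condition (3) says that $\gamma>1$ and $\gamma^8<k$.

For a unit vector $w\in W$ and a tilt $\tau\ge0$, let $W_w$ be the orthogonal complement of $w$ in $W$, and define

$$L(w,\tau)=\mathbb C\,(w+\tau e_0),\qquad W(w,\tau)=L(w,\tau)\oplus W_w .$$

$R$ preserves $W$ and $W_w$, and it maps $W(w,\tau)$ onto $W(w,\gamma\tau)$.

Let $\zeta=e^{2\pi i/k}$ and $\hat e_l=k^{-1/2}\sum_{m=1}^k\zeta^{lm}e_m$. Let $\Gamma$ consist of the $2k^2$ vectors $\zeta^je_l$ and $\zeta^j\hat e_l$, with $1\le j,l\le k$. By Fourier inversion, every $w\in\Gamma$ can be written as

$$w=k^{-1/2}(w_1+\dots+w_k),\tag{5}$$

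where $w_1,\dots,w_k\in\Gamma$ form an orthonormal basis of $W$. Fix one such expression for each $w$. For qutrits, $\Gamma$ is just eight directions in a plane, 45° apart.

Now rotate $w$ toward $e_0$ by the angle $\theta=\arctan\tau$, leaving $W_w$ fixed. This takes the $w_i$ to an orthonormal basis of $W(w,\tau)$:

$$u_i=w_i+k^{-1/2}\big[(\cos\theta-1)w+\sin\theta\,e_0\big].\tag{6}$$

I use the following projective settings. Each has one further outcome, the remaining orthogonal complement.

- Alice's $X(w,\tau)$ has the outcomes $u_1,\dots,u_k$.
- Bob's $Y(w,\tau)$ has the outcomes $L(w,\tau)$ and $W_w$.
- The reference settings $X_*$ and $Y_*$ have the outcome $W$.

A subspace also stands for the set of outcomes that span it. The **gain** from tilting is

$$G(w,\tau)=f\big(W(w,\tau)\,|\,X(w,\tau)\big)-f(W|X_*).\tag{7}$$

### 3.3 The Crucial Step

Assume $\gamma\tau\le1$, and put $\tau'=\gamma\tau/\sqrt k$ and $\tau''=\gamma\tau'$. The following are instances of (4):

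$$f\big(u_i|X(w,\tau)\big)\preceq g\big(L(w_i,\tau')|Y(w_i,\tau')\big),\tag{8a}$$

$$g\big(W(w_i,\tau')|Y(w_i,\tau')\big)\preceq f\big(W(w_i,\tau'')|X(w_i,\tau'')\big),\tag{8b}$$

$$f\big(W_{w_i}|X(w,0)\big)\preceq g\big(W_{w_i}|Y(w_i,\tau')\big),\tag{8c}$$

$$f(W|X_*)\preceq g(W|Y_*)\preceq f\big(W|X(w,0)\big).\tag{8d}$$

The leaks in (8b), (8c) and (8d) have quantum value zero. The quantum value in (8a) is the squared distance of $Ru_i$ from $L(w_i,\tau')$. Since $\tau-\sin\theta=\tau(1-\cos\theta)$ and $1-\cos\theta\le\tau^2/2$, it is at most

$$\|Ru_i-s(w_i+\tau'e_0)\|^2=\frac{\mu_1}{k}(1-\cos\theta)^2(1+\gamma^2\tau^2)\le\frac{\mu_1\tau^4}{2k}.\tag{9}$$

In Bob's setting $Y(w_i,\tau')$, the share of $L(w_i,\tau')$ is the share of $W(w_i,\tau')$ minus that of $W_{w_i}$. Insert this into (8a), apply (8b) and (8c), and sum over $i$. Up to $3k$ leaks,

$$f\big(W(w,\tau)|X(w,\tau)\big)\le\sum_i f\big(W(w_i,\tau'')|X(w_i,\tau'')\big)-\sum_i f\big(W_{w_i}|X(w,0)\big).$$

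The last sum equals $(k-1)f(W|X(w,0))$, because each $w_j$ lies in $k-1$ of the spaces $W_{w_i}$. Apply (8d) $k-1$ times and subtract $f(W|X_*)$ from both sides. For every $\omega$ this gives

$$G(w,\tau)\le\sum_{i=1}^kG\big(w_i,\gamma^2\tau/\sqrt k\big)+Z(w,\tau).\tag{10}$$

Here $Z(w,\tau)\ge0$ is a sum of at most $5k$ leaks, counted with multiplicity, and

$$\mathbb E\,Z(w,\tau)\le\mu_1\tau^4/2+5k\delta.$$

**The tilt has shrunk, while the directions have stayed in the finite set $\Gamma$.**

### 3.4 The Ladder of Tilts

Put $\lambda=\gamma^8/k<1$. Choose $0<\tau_0\le1/\gamma$ so small that

$$\frac{k^2\mu_1\tau_0^4}{1-\lambda}\le\frac\Delta2,\qquad\text{where }\ \Delta=\frac{(\mu_0-\mu_1)\tau_0^2}{2}.\tag{11}$$

Define

$$\tau_j=\tau_0(\gamma^2/\sqrt k)^j,\qquad M_j=\max\Big(0,\max_{w\in\Gamma}G(w,\tau_j)\Big),\qquad Z_j=\sum_{w\in\Gamma}Z(w,\tau_j).$$

Then $0\le M_j\le1$, and (10) gives

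$$M_j\le kM_{j+1}+Z_j,\qquad \mathbb E Z_j\le k^2\mu_1\tau_j^4+10k^3\delta.\tag{12}$$

Since $k^j\tau_j^4=\lambda^j\tau_0^4$, condition (11) gives

$$\sum_{j\ge0}k^j\,k^2\mu_1\tau_j^4\le\Delta/2.\tag{13}$$

At the top of the ladder, the quantum value of the gain is $(\mu_0-\mu_1)\tau_0^2/(1+\tau_0^2)\ge\Delta$. Hence

$$\mathbb E M_0\ge\Delta-2\delta.\tag{14}$$

Further down, use

$$f\big(W(w,\tau_j)|X(w,\tau_j)\big)\preceq g(W|Y_*)\preceq f(W|X_*).$$

The first leak has quantum value $\mu_0\tau_j^2/(1+\tau_j^2)\le\tau_j^2$, and the second has quantum value zero. Summing the first leak over $\Gamma$ and adding the second gives

$$\mathbb E M_j\le2k^2\tau_j^2+3k^2\delta.\tag{15}$$

### 3.5 No Finite Number of Worlds is Exact

Let $\delta=0$. By (15), $\sum_j\mathbb EM_j$ is finite, so $M_j\to0$ for almost every $\omega$. If $f_\omega$ takes finitely many values, so does the sequence $M_j$. Therefore $M_J=0$ for some finite $J$, which may depend on $\omega$.

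Iterating (12) from $0$ to $J$ gives

$$M_0\le\sum_{j<J}k^jZ_j\le\sum_{j\ge0}k^jZ_j .$$

Averaging with (12) and (13) yields $\mathbb EM_0\le\Delta/2$. This contradicts (14) and proves Theorem 1(a). ∎

### 3.6 A Bell Inequality for N Worlds

In an $N$-world model each gain is a multiple of $1/N_\omega$. So each $M_j$ is either zero or at least $1/N$. I claim that, for every $n\ge1$ and every $\omega$,

$$M_0\le\sum_{j<n}\min(k^j,N)\,Z_j+NM_n.\tag{16}$$

Let $J$ be the first index with $M_J=0$, or $J=\infty$ if there is none. The case $J=0$ is trivial, and three cases remain.

1. If $J>n$, then $NM_n\ge1\ge M_0$.
2. If $1\le J\le n$ and $k^{J-1}\le N$, iterating (12) gives (16).
3. If $1\le J\le n$ and $k^{J-1}>N$, then $Z_{J-1}\ge M_{J-1}\ge1/N$. The term $j=J-1$ alone is at least $1\ge M_0$.

Now average (16), using (12)–(15):

$$\Delta-2\delta\le\Delta/2+10k^3nN\delta+2k^2N\tau_n^2+3k^2N\delta .$$

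Take the least $n\ge1$ with $2k^2N\tau_n^2\le\Delta/4$. The tilts decrease geometrically, so $n=O(\log N)$, and

$$\delta\ge\frac{\Delta}{52\,k^3\,nN}.$$

Only $O(k^2n)$ settings were used. This proves Theorem 1(b). ∎

## 4 Improving the Model to the Optimum

Rounding all probabilities to multiples of $1/N$ costs an error of order $1/N$. However, rounding does harm only where a rare disagreement between Alice and Bob is expected in about one world. The pointer will stretch or shrink all rare events by a random factor. For any given settings, only a fraction $O(1/\log N)$ of the pointer values then leaves an event at this critical size.

### 4.1 Reductions

It suffices to treat large $N$, since the constant can absorb the rest. Replacing $N$ by $d!\lfloor N/d!\rfloor$, I assume that $d!$ divides $N$.

For a mixed state, the pointer first selects a pure state from the spectral decomposition. For a pure state of Schmidt rank $r$, I compress all effects to the supports, so that $R$ is invertible on $\mathbb C^r$.

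I may also assume that each POVM has at most $K=r^2$ outcomes. Indeed, if there are more non-zero effects, they satisfy a non-trivial real relation $\sum_a\chi_aA_a=0$. The POVMs $((1+u\chi_a)A_a)_a$ at the two extreme admissible values of $u$ have fewer non-zero effects, and the given POVM is a mixture of them. After repeating this, Alice uses a separate part of the pointer to select a component, and Bob does likewise. Mixing does not increase the error.

From now on, write $R=\sum_is_i\Pi_i$ with *distinct* $s_i>0$. The index $i$ labels the Schmidt levels. Let $\mu=(s_i^2)_i$ and $\mathbf k=(\mathrm{rank}\,\Pi_i)_i$, so that $\mathbf k\cdot\mu=1$. Constants $C$, and those implied by $O(\cdot)$, depend only on the state.

### 4.2 Rare Disagreement Forces Almost Integer Traces

For effects $0\le A,B\le1$, define

$$\nu(A)=(\mathrm{tr}\,\Pi_iA)_i,\qquad \sigma(A)=\sum_i\mathrm{tr}\big[\Pi_iA\Pi_i(1-A)\big],$$

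$$D(A,B)=\mathrm{tr}[RAR(1-B)]+\mathrm{tr}[R(1-A)RB].$$

$D$ is the quantum probability that exactly one of the two events occurs. The probability of Alice's event is $\mu\cdot\nu(A)$, and likewise for Bob.

**Lemma 2.** *Every component of $\nu(A)$ is within $2\sigma(A)$ of an integer. Moreover,*

$$\sigma(A)+\sigma(B)+|\nu(A)-\nu(B)|\le C\,D(A,B).\tag{17}$$

*Proof.* Put $A_{ij}=\Pi_iA\Pi_j$. The eigenvalues $z$ of the blocks $A_{ii}$ lie in $[0,1]$, and $\sigma(A)$ is the sum of all $z(1-z)$. The first claim follows from $\min(z,1-z)\le2z(1-z)$.

Expanding the traces gives

$$\sigma(A)=\mathrm{tr}(A-A^2)+\sum_{i\ne j}\|A_{ij}\|^2,$$

$$D=\|AR-RB\|^2+\mathrm{tr}\,R^2(A-A^2)+\mathrm{tr}\,R^2(B-B^2).$$

Let $F=AR-RB$. Its blocks satisfy $F_{ij}=s_jA_{ij}-s_iB_{ij}$ and $(F_{ji})^\dagger=s_iA_{ij}-s_jB_{ij}$. Therefore

$$(s_j^2-s_i^2)A_{ij}=s_jF_{ij}-s_i(F_{ji})^\dagger,\qquad (s_j^2-s_i^2)B_{ij}=s_iF_{ij}-s_j(F_{ji})^\dagger .$$

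The $s_i$ are distinct and positive, so $\sigma(A)+\sigma(B)\le CD$.

Finally,

$$D=\sum_is_i^2d_i-2\sum_{i\ne j}s_is_j\,\mathrm{tr}(A_{ij}B_{ji}),$$

where $d_i=\mathrm{tr}[A_{ii}(\Pi_i-B_{ii})]+\mathrm{tr}[(\Pi_i-A_{ii})B_{ii}]$. The two terms of $d_i$ are non-negative and differ by $\nu_i(A)-\nu_i(B)$. Hence $d_i\ge|\nu_i(A)-\nu_i(B)|$. The off-diagonal term in $D$ has modulus at most $\sigma(A)+\sigma(B)$, which completes (17). ∎

### 4.3 The Pointer

Besides independent uniform numbers for rounding and pairing, the pointer has two independent parts.

**Integer level sizes.** The first part is a random integer vector $m$ with

$$\mathbf k\cdot m=N,\qquad \mathbb E\,m=N\mu,\qquad |m-N\mu|\le C.\tag{18}$$

Such a vector exists. The hyperplane $\mathbf k\cdot m=N$ contains an integer point because $d!$ divides $N$. Its integer points form a translate of a lattice that spans the parallel hyperplane and does not depend on $N$. The point $N\mu$ is a convex combination of the corners of a lattice cell containing it.

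**A stretching exponent.** The second part is $t$, uniform in $[0,\kappa]$, where $\kappa\le\frac12$ will be fixed below. Define

$$h(v)=\frac{v^t}{\kappa^{-1}\int_0^\kappa v^{t'}dt'}\quad(v>0),\qquad h(0)=1.\tag{19}$$

Then $\mathbb E\,h(v)=1$ and $h(1)=1$. Also $h(v)\ge v^{1/2}$ for $v\le1$, and $|d\log h/d\log v|\le\kappa$.

The last property means that $h$ varies slowly. For $v>0$ and $0\le v'\le Cv$,

$$v'\,|h(v')-h(v)|=O\big(\kappa\,v\,h(v)\big),\tag{20}$$

with a constant independent of $\kappa$. To see this, put $z=v'/v>0$. The left side is at most

$$v\,h(v)\,z\big(e^{\kappa|\log z|}-1\big)\le\kappa\,v\,h(v)\;z|\log z|\,e^{|\log z|/2},$$

and $z|\log z|\,e^{|\log z|/2}$ is bounded on $(0,C]$.

### 4.4 Alice's and Bob's Counts

I use one fact about a spanning tree of maximum weight. Removing a tree edge divides the vertices in two, and no graph edge across this division is heavier than the removed edge. Otherwise an exchange would increase the weight of the tree.

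Alice gives each pair of her outcomes the weight

$$c_{aa'}=\sum_i\mathrm{tr}(\Pi_iA_a\Pi_iA_{a'})\ge0 .$$

Then $\sigma(A_S)$ is the total weight between $S$ and its complement. She takes a maximum spanning tree and picks a root. For a tree edge $e$ with weight $c_e$, let $U_e$ be the side of $e$ away from the root. The tree fact gives $\sigma(A_{U_e})\le K^2c_e$. By Lemma 2,

$$\nu(A_{U_e})=z_e+\xi_e,\qquad z_e\text{ an integer vector},\qquad|\xi_e|\le Cc_e.\tag{21}$$

She stretches the small part and rounds:

$$n_A(U_e)=m\cdot z_e+h(c_e)\,m\cdot\xi_e+\eta_e,\qquad n_A(\text{all outcomes})=N.\tag{22}$$

Here $\eta_e$ is the error of unbiased random rounding to an adjacent integer. Given $t$ and $m$, it has mean zero and $|\eta_e|<1$. The mean of $|\eta_e|$ is at most twice the distance of the unrounded number from the integers. Hence

$$\mathbb E\big[\,|\eta_e|\ \big|\ t\,\big]\le CNc_eh(c_e).\tag{23}$$

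For any set $S$, let $\partial S$ be the tree edges with exactly one end in $S$. Following paths from the root shows that

$$1_S=1_S(\text{root})\cdot 1+\sum_{e\in\partial S}\pm1_{U_e}.\tag{24}$$

So (22) determines an integer $n_A(a)$ for each outcome. These integers may be negative, which Section 4.7 repairs. By (18), (19) and the independence of $t$ and $m$, their means are $N$ times the quantum marginals.

With the signs of (24), and the integer vector $z_A(S)=1_S(\text{root})\,\mathbf k+\sum_{e\in\partial S}\pm z_e$,

$$\nu(A_S)=z_A(S)+\sum_{e\in\partial S}\pm\xi_e,\qquad n_A(S)=m\cdot z_A(S)+\sum_{e\in\partial S}\pm\big[h(c_e)\,m\cdot\xi_e+\eta_e\big].\tag{25}$$

Bob does the same with his own tree and the same $t$ and $m$. Neither uses the other's setting.

### 4.5 Carl's Table

Carl considers the complete bipartite graph between Alice's and Bob's outcomes, with weights $P_{ab}=P(a,b|x,y)$. He takes a maximum spanning tree. Off this tree he sets

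$$Q_{ab}=NP_{ab}\,h(P_{ab})\ge0.\tag{26}$$

He chooses the entries on the tree so that the row and column sums are $n_A$ and $n_B$. Removing leaves one at a time shows that there is exactly one solution, and that it is linear in the prescribed entries and sums. Their means are the corresponding entries and sums of $NP$. Therefore

$$\mathbb E\,Q=NP.\tag{27}$$

It remains to control the signs of the tree entries.

Fix a tree edge $(a_0,b_0)$ and put $v=P_{a_0b_0}$ and $H=h(v)$. After removing this edge, let $S$ and $T$ be Alice's and Bob's outcomes on the side of $a_0$. The crossing entries are those in $S\times T^c$ and $S^c\times T$. Among them, only $(a_0,b_0)$ is on the tree, and it is fixed by

$$Q(S,T^c)-Q(S^c,T)=n_A(S)-n_B(T).\tag{28}$$

Every crossing entry has $P_{ab}\le v$, so $D(A_S,B_T)\le K^2v$. Lemma 2 now gives

$$|\nu(A_S)-\nu(B_T)|\le Cv,\qquad c_e\le Cv\quad\text{for all }e\in\partial S\text{ and all }e\in\partial T.\tag{29}$$

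Here $\partial T$ refers to Bob's tree. By (21) and (25), the integer vector $\Delta z=z_A(S)-z_B(T)$ also satisfies $|\Delta z|\le Cv$.

If $v=0$, then $\Delta z$, the relevant $\xi_e$ and $\eta_e$, and the other crossing entries all vanish. So $Q_{a_0b_0}=0$.

Let $v>0$. Estimate (20) lets me replace every relevant stretching factor by $H$:

1. For $e$ in $\partial S$ or $\partial T$, we have $h(c_e)\xi_e=H\xi_e+O(\kappa vH)$.
2. For the other crossing entries, $Q_{ab}=NHP_{ab}+O(\kappa NvH)$.
3. We have $\Delta z=H\Delta z+O(\kappa vH)$. This is trivial if $\Delta z=0$. Otherwise $1\le|\Delta z|\le Cv\le C$, and (20) applies with $v'=1$.

Let $\eta$ be the signed sum of the rounding errors $\eta_e$ over $\partial S$ and $\partial T$. Items 1 and 3, with (25) and $|m|\le CN$, give

$$n_A(S)-n_B(T)=H\,m\cdot\big[\nu(A_S)-\nu(B_T)\big]+O(\kappa NvH)+\eta .$$

By (18) and (29), replacing $m$ by $N\mu$ here costs only $O(vH)$. Furthermore,

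$$\mu\cdot[\nu(A_S)-\nu(B_T)]=P(S,T^c)-P(S^c,T).$$

Insert these into (28) and use item 2. The main terms of all other crossing entries cancel, which leaves

$$Q_{a_0b_0}=NvH\,\big[1+O(\kappa+1/N)\big]+\eta .$$

The implied constant does not depend on $\kappa$, $N$ or the settings. Fix $\kappa$ small enough, depending only on the state. For all large $N$, using (20), (23) and (29) for the last bound,

$$Q_{a_0b_0}\ge\tfrac12NvH+\eta,\qquad|\eta|\le2K,\qquad\mathbb E\big[\,|\eta|\ \big|\ t\,\big]\le CNvH.\tag{30}$$

### 4.6 Negative Entries are Rare

Put $V(t)=Nv\,h(v)$. By (30), the negative part of $Q_{a_0b_0}$ vanishes unless $V<4K$, and it never exceeds $|\eta|$. Its mean is therefore at most

$$\frac C\kappa\int_0^\kappa V(t)\,1_{\{V(t)<4K\}}\,dt.\tag{31}$$

If $v\ge N^{-1/2}$, then $V\ge Nv^{3/2}\ge N^{1/4}$, so the integral is zero for large $N$.

If $v<N^{-1/2}$, then $V(t)=V(0)e^{-t\log(1/v)}$. The integral is at most $4K/\log(1/v)\le8K/\log N$.

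Let $\Lambda$ be the sum of the absolute values of all negative entries of $Q$. The tree has fewer than $2K$ edges, so

$$\mathbb E\,\Lambda\le C/\log N\tag{32}$$

for all settings.

### 4.7 The Local Repair

Alice replaces her negative counts by zero. She restores the total $N$ by lowering positive counts according to a fixed rule. The result is a non-negative integer vector $n_A'\le\max(n_A,0)$. Bob does likewise, and both steps are local. **These are their numbers of worlds with each outcome.**

Carl repairs his table in four steps.

1. He replaces negative entries by zero, which adds mass $\Lambda$. The row and column sums now dominate $n_A'$ and $n_B'$, each with total excess $\Lambda$.
2. He scales the rows down to $n_A'$, which removes mass $\Lambda$.
3. He scales down any columns that still exceed $n_B'$, which removes at most $\Lambda$.
4. The row and column deficits now have equal totals, at most $\Lambda$. If this total is positive, he adds the product of the two deficit vectors divided by it.

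The result $Q'$ is non-negative, has the sums $n_A'$ and $n_B'$, and satisfies $\sum_{ab}|Q'_{ab}-Q_{ab}|\le4\Lambda$. Lemma 1 turns it into a pairing of worlds, which obeys (2). By (27) and (32),

$$\delta\le\sup_{x,y}\frac{2\,\mathbb E\Lambda}{N}\le\frac{C}{N\log N}.$$

This proves Theorem 2. ∎

## 5 Consequences for Copies, Boxes and Noise

### 5.1 Only Maximal Entanglement Survives Copying

**Corollary 1.** *Let $\psi$ be a finite-dimensional pure state, restricted to its local supports. All its tensor powers have exact finite models for projective measurements if and only if its Schmidt probabilities are all equal.*

*Proof.* If they are equal, Section 2.3(I) applies to every power. Otherwise take two of them, $\mu_0>\mu_1>0$. The Schmidt probabilities of $\psi^{\otimes n}$ include $\mu_0^n$ and $n$ copies of $\mu_0^{n-1}\mu_1$. Theorem 1 applies once $n>(\mu_0/\mu_1)^4$. ∎

For example, the qubit pair with Schmidt probabilities $7/13$ and $6/13$ has an exact two-world model for projective measurements. Two such pairs, measured jointly on each side, have no finite one.

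### 5.2 No Finite Non-Local Boxes

**Corollary 2.** *A state satisfying (3) cannot be simulated exactly, for all projective measurements, by shared randomness and finitely many no-signalling boxes with finite alphabets. This holds even if the boxes and their number depend on the state and on the shared randomness.*

*Proof.* Include all local randomness in $\omega$. Given $\omega$, the joint output distribution is no-signalling, so it obeys (2). Each of Alice's settings in Section 3 selects one of finitely many deterministic ways to wire her boxes and choose among at most $k+1$ outcomes. Hence $f_\omega$ takes finitely many values on these settings, contrary to the proof of Theorem 1(a). ∎

The finite-alphabet question for qubits was raised in (Brunner 2008)[9] and answered positively in [5]. For qutrits the answer is negative, whichever finite boxes are supplied.

### 5.3 The Number of Worlds under Noise

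**Corollary 3.** *Let $\psi$ on $\mathbb C^d\otimes\mathbb C^d$ satisfy (3). As $\epsilon\to0$, the least $N$ for which $(1-\epsilon)|\psi\rangle\langle\psi|+\epsilon\,\mathbb 1/d^2$ has an exact $N$-world model for projective measurements is of order $1/(\epsilon\log(1/\epsilon))$.*

*Proof.* An exact model for the noisy state has error at most $\epsilon$ for $\psi$. Theorem 1(b) gives the lower bound.

For the upper bound it suffices to treat rank-one measurements, since outcomes can be merged locally. Theorem 2 supplies a prediction $\bar q$ for $\psi$ with error at most $\epsilon/(2d^2)$, using $N=O(1/(\epsilon\log(1/\epsilon)))$ worlds. We may take $N\ge4d$. The noisy probabilities equal $(1-\epsilon)\bar q+\epsilon P'$, where

$$P'=\frac1{d^2}+\frac{1-\epsilon}{\epsilon}(P-\bar q)\ge\frac1{2d^2}.$$

This $P'$ is a no-signalling distribution, and it has an exact $N$-world model as follows. Alice multiplies her cumulative marginals by $N$, adds one uniform number from $[0,1)$ to all of them, and takes integer parts. Successive differences give her counts. Their errors $\eta^A_a$ have mean zero, sum zero and modulus below one. Bob does the same. The table

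$$NP'_{ab}+(\eta^A_a+\eta^B_b)/d$$

has the required sums and mean $NP'$. It is non-negative because $N\ge4d$, so Lemma 1 applies. The pointer chooses this model with probability $\epsilon$, and the model for $\bar q$ otherwise. ∎

## 6 Discussion

### 6.1 What is Excluded, and What is Not

Condition (2) is the substantive assumption. Without it, Carl could impose any statistics by multiplying some of Alice's worlds more than others. Her own count would then say nothing about her probabilities. Models that reweight existing records in this way lie outside Theorem 1.

Equal weights are not essential to Theorem 1(a). Finitely many worlds with unequal weights, fixed by $\omega$ before the setting is chosen, still give finitely many values of $f_\omega$.

Nor does it help to let the number of worlds depend on the setting while staying at most $N$. A positive gain is then at least $1/N^2$, and Section 3.6 gives an error of at least $c/(N^2\log N)$.

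The theorem does not exclude amplitude-weighted branches (Deutsch 2000)[10], a continuum of parallel lives (Waegell 2018)[11], or counting in the limit of infinitely many branches (Saunders 2021)[12]. It shows that, under (2), such an infinite or continuous ingredient cannot in general be traded for a bounded count plus classical randomness.

The model of Section 4 does use a continuous pointer, as does [4]. Without any pointer, Alice's predictions lie on a grid of spacing at least $1/N$. Her quantum marginals for $\psi_*$ fill an interval, so the error is then at least of order $1/N$.

### 6.2 Relation to Earlier Impossibility Results

It was already clear that the number of worlds must grow with the dimension. Chained Bell inequalities force uniform marginals in every no-signalling decomposition of a maximally entangled state (Barrett 2006)[13], so Schmidt rank $r$ needs $r$ worlds. The argument of Colbeck and Renner, made precise by Leegwater, forces the Born values for general states by using entangled ancillas of unbounded dimension (Colbeck 2011, Leegwater 2016)[14,15]. Theorem 1 uses one state of two qutrits and no ancillas.

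Some partially entangled states, including qutrit states, have no single-world component at all (Renner 2026)[16]. That does not exclude finitely many worlds: maximally entangled qutrits have no such component either, yet three worlds reproduce their projective measurements.

Ramanathan (2026)[17] excludes non-contextual probability assignments with values in a given finite set, using a test that depends on the set. Here non-contextuality is not assumed, and one state excludes all finite sets.

Finite classical *communication* fails from dimension four onward (de Gois 2026)[18]. That is a different resource, since my models allow unlimited messages to Carl and none between the measurements.

Two ideas in Section 3 are borrowed. Chaining zero-probability implications on a partially entangled state goes back to Hardy's ladder (Boschi 1997)[19]. Comparing different orthogonal decompositions of one subspace is the idea behind Gleason's theorem (Gleason 1957)[20]. The descent (10), the inequality (16) and the matching construction of Section 4 are, to my knowledge, new.

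### 6.3 What Remains Open

I do not claim that the threshold $k^{1/4}$ in (3) is sharp. I also do not decide whether states with distinct Schmidt probabilities always have exact finite models.

Even if they do, the dimension alone cannot bound the number of worlds. By Theorem 1(b), an exact model for any state within a small trace distance $\epsilon$ of $\psi_*$ needs at least of the order of $1/(\epsilon\log(1/\epsilon))$ worlds.
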